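\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hmarginratio={1:1}]{geometry}

\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\OO}{\mathcal O}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Elementary eigenvalue asymptotics for elastic cracks]{An elementary proof of the eigenvalue asymptotics for an elastic strip and an elastic plate with a crack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of H\"anel and Weidl on the trapped modes caused by a small horizontal crack in an elastic strip or plate with zero Poisson's ratio. It rests on a Fourier series across the thickness, Taylor's formula and the min-max principle. Both dimensions are treated together, and no numerical computation is needed.
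\end{abstract}

\maketitle

\section{Introduction}
This note concerns trapped modes in a homogeneous isotropic strip or plate with traction-free faces and a crack in its midplane. When Poisson's ratio is zero, the elasticity operator has a reducing subspace on which the essential spectrum starts at a positive number $\Lambda$. Eigenvalues below $\Lambda$ on this subspace are embedded eigenvalues of the full operator. H\"anel and Weidl \cite{HW} determined how they approach $\Lambda$ as the crack shrinks. Our aim is a simpler proof of their two theorems.

The reducing subspace is due to Roitberg, Vassiliev and Weidl \cite{RVW}. It was later used for local changes of the material \cite{FW,F} and for a plate with a hole \cite{FW2}. For cracks, H\"anel, Schulz and Wirth \cite{HSW} proved that trapped modes exist and gave a one-sided estimate. The asymptotic formulae in \cite{HW} come from the Dirichlet-to-Neumann operator on the crack, following the treatment of a scalar model in \cite{HW2}. That proof uses elliptic operator pencils, a resolvent formula, the complex roots of the Rayleigh-Lamb equation, contour integration, and a Birman-Schwinger argument in each symmetry class. It also takes the shape of the lowest dispersion curve from \cite{FW} and checks numerically that two constants do not vanish.

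We keep from \cite{HW} the reduction to the crack and the form of the threshold expansion (Theorem \ref{th:expansion}), but use none of its results. Two changes shorten the argument. First, a Fourier series across the thickness splits the elastic energy into $2\times2$ blocks and gives the Dirichlet-to-Neumann symbol in terms of two series of rational functions. The properties of the threshold then follow from the sign and the convexity of the individual terms, and the expansion follows from Taylor's formula on the real line. Second, we count eigenvalues instead of solving for them. One two-sided inequality between quadratic forms compares all eigenvalues at once with those of an explicit compact operator, for a crack of any shape. The symmetry of the crack serves only to diagonalise that operator.

The general ideas behind these steps have precedents. Our trigonometric functions belong to the plate with sliding faces, which Mindlin \cite{M} used to describe the Rayleigh-Lamb spectrum. Exner and Vugalter \cite{EV} used a transverse expansion for waveguides coupled by a window. Model operators attached to the set where a symbol is minimal appear in \cite{LSW,HS} and, for the elastic plate, in \cite{F}.

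\section{Statement of the problem}
Let $n\in\{1,2\}$ and $\Omega:=\RR^n\times(-\pi/2,\pi/2)$, with coordinates $(x,y)$. Thus $n=1$ is the strip and $n=2$ the plate. The crack is $\overline\Gamma\times\{0\}$, where $\Gamma\subseteq\RR^n$ is bounded, open and non-empty, and we write $\Gamma_\ell:=\ell\cdot\Gamma$. For a displacement field $u$ let $E(u):=\frac12(\nabla u+(\nabla u)^T)$. The elasticity operator $A_\Gamma$ with zero Poisson's ratio and traction-free boundary is the self-adjoint operator in $L_2(\Omega;\CC^{n+1})$ with the form
\[
2\int|E(u)|^2\dd x\dd y,\qquad u\in H^1\bigl(\Omega\setminus(\overline\Gamma\times\{0\});\CC^{n+1}\bigr).
\]
The form is closed by Korn's inequality \cite{G}, which says that on the half $\Omega_+:=\RR^n\times(0,\pi/2)$ we have $\|u\|_{H^1}^2\le C(\|E(u)\|^2+\|u\|^2)$. Norms and scalar products without subscript are those of $L_2$.

\subsection{The symmetry decomposition}
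Let $\mathcal H_2$ consist of the fields for which $u_1,\dots,u_n$ are even in $y$ with mean value zero in $y$, and $u_{n+1}$ is odd in $y$. This subspace reduces $A_\Gamma$. The part $A_\Gamma^{(2)}$ of $A_\Gamma$ in $\mathcal H_2$ satisfies
\begin{equation}\label{eq:ess}
\sigma_{\mathrm{ess}}(A_\Gamma^{(2)})=[\Lambda,\infty),
\end{equation}
where $\Lambda$ is the bottom of the lowest dispersion curve, defined in \eqref{eq:Lambda} below. For these facts see \cite{HSW}. Our argument shows anew that $\Lambda>0$ and that the spectrum below $\Lambda$ is discrete.

\subsection{An equivalent mixed problem}
A field in $\mathcal H_2$ is determined by its restriction to $\Omega_+$. Put $I_+:=(0,\pi/2)$, $\gamma u:=u_{n+1}(\cdot,0)$ and
\begin{align*}
V&:=\Bigl\{u\in H^1(\Omega_+;\CC^{n+1}):\int_{I_+}u_j(\cdot,y)\dd y=0\text{ for }j\le n\Bigr\},\\
X_\Gamma&:=\{g\in H^{1/2}(\RR^n):\operatorname{supp}g\subseteq\overline\Gamma\}.
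\end{align*}
The odd component $u_{n+1}$ may jump only across the crack. Hence $A_\Gamma^{(2)}-\omega$ is unitarily equivalent to the operator with the form
\[
a_\omega[u]:=\int_{\Omega_+}\bigl(2|E(u)|^2-\omega|u|^2\bigr)\dd x\dd y,\qquad u\in V,\quad\gamma u\in X_\Gamma .
\]

\section{The results}
The following are Theorems 3.1 and 3.2 of \cite{HW}. Eigenvalues are always counted with multiplicity.

\subsection{The two-dimensional case}
Let $\Gamma\subseteq\RR$ be a finite union of bounded open intervals with $\Gamma=-\Gamma$.

\begin{theorem}\label{th:2D}
For all sufficiently small $\ell>0$ the spectrum of $A^{(2)}_{\Gamma_\ell}$ below $\Lambda$ consists of exactly two eigenvalues $\lambda_1(\ell)$, $\lambda_2(\ell)$. As $\ell\to0$,
\[
\Lambda-\lambda_1(\ell)=\nu_1\ell^4+\OO(\ell^5),\qquad\Lambda-\lambda_2(\ell)=\nu_2\ell^8+\OO(\ell^9),
\]
with the positive constants $\nu_1,\nu_2$ in \eqref{eq:nu}.
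\end{theorem}

\subsection{The three-dimensional case}
Let $\Gamma\subseteq\RR^2$ be the unit disc centred at the origin.

\begin{theorem}\label{th:3D}
For every $\ell>0$ there are infinitely many eigenvalues of $A^{(2)}_{\Gamma_\ell}$ below $\Lambda$. They can be enumerated as $\lambda_m(\ell)$, $m\in\ZZ$, so that for each fixed $m$, as $\ell\to0$,
\[
\Lambda-\lambda_m(\ell)=\rho_m\ell^{6+4|m|}+\OO(\ell^{7+4|m|}),
\]
with the positive constant $\rho_m$ in \eqref{eq:rho}.
\end{theorem}

The printed value of $\rho_m$ in \cite{HW} needs a small correction; see the remark in Section \ref{sec:3D}.

\section{The analysis of the unperturbed operator}
\subsection{The transverse form}
Let $\hat u(\xi,y)$ be the unitary Fourier transform of $u\in V$ in $x$, and let $\xi=r\theta$ with $|\theta|=1$. Write the horizontal part of $\hat u$ as $\ii v\theta+z\theta^\perp$ and its vertical component as $w$. For $n=1$ there is no $z$. With primes denoting $\partial_y$, Plancherel's theorem gives
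\begin{equation}\label{eq:fibre}
a_\omega[u]=\int_{\RR^n}\Bigl(e_{r,\omega}[v,w]+\|z'\|^2+(r^2-\omega)\|z\|^2\Bigr)\dd\xi,
\end{equation}
where
\[
e_{r,\omega}[v,w]:=\int_{I_+}\Bigl(2r^2|v|^2+|v'+rw|^2+2|w'|^2-\omega|v|^2-\omega|w|^2\Bigr)\dd y
\]
is defined on $W:=\{(v,w)\in H^1(I_+;\CC^2):\int_{I_+}v=0\}$. Since $z$ has mean value zero, $\|z'\|^2\ge4\|z\|^2$.

Without a crack we have $w(0)=0$. Let $W_0$ be the corresponding subspace of $W$, let $\zeta_1(r)$ be the lowest eigenvalue of $e_{r,0}$ on $W_0$, and set
\begin{equation}\label{eq:Lambda}
\Lambda:=\inf_{r\ge0}\zeta_1(r).
\end{equation}

In this section $r\ge0$ and $0\le\omega\le2$. For $k\ge1$ we abbreviate
\[
t:=r^2,\qquad\eta:=\omega/2\in[0,1],\qquad\alpha:=4k^2,
\]
and define
\begin{align}
\sigma_k&:=1-\frac{\alpha(2t+\alpha-2\eta)}{(t+\alpha-2\eta)(t+\alpha-\eta)}\label{eq:sigma1}\\
&\phantom{:}=\frac{\alpha}{\alpha-\eta}\cdot\frac{t(t-\eta)}{(t+\alpha-2\eta)(t+\alpha-\eta)}-\frac{\eta}{\alpha-\eta}.\label{eq:sigma2}
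\end{align}
By \eqref{eq:sigma2} we have $\sigma_k=\OO(k^{-2})$ locally uniformly, also in a complex neighbourhood of our parameter range. So the functions
\[
p(r,\omega):=\frac4\pi\Bigl(1+2\sum_{k\ge1}\sigma_k\Bigr),\qquad
\tau(r,\omega):=\frac4\pi\Bigl(1+2\sum_{k\ge1}(-1)^k\sigma_k\Bigr)
\]
are real analytic, and the series may be differentiated term by term.

\begin{lemma}\label{lem:min}
Let $g,h\in\CC$. Among all $(v,w)\in W$ with $w(0)=g$ and $w(\pi/2)=h$ the form $e_{r,\omega}$ has a unique minimiser $U_{g,h}$, and
\begin{equation}\label{eq:min}
e_{r,\omega}[U_{g,h}]=p\,(|g|^2+|h|^2)-2\tau\Re(g\overline h).
\end{equation}
Moreover, $p=r+\OO(1)$ and $\tau=\OO(1)$ uniformly in $r$ and $\omega$.
\end{lemma}

\begin{proof}
Expand
\[
v=\sqrt{4/\pi}\sum_{k\ge1}v_k\cos2ky,\qquad w=\sqrt{4/\pi}\sum_{k\ge1}w_k\sin2ky
\]
in $L_2(I_+)$, and put $\delta_k:=\sqrt{4/\pi}\,((-1)^kh-g)$. Integration by parts shows that $v'$ has the sine coefficients $-2kv_k$. Likewise $w'$ has the cosine coefficients $2kw_k+\delta_k$ and the mean value $\frac2\pi(h-g)$. By Parseval's identity,
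\[
e_{r,\omega}[v,w]=\frac4\pi|h-g|^2+\sum_{k\ge1}\Bigl[\scal{M_k\tbinom{v_k}{w_k}}{\tbinom{v_k}{w_k}}+8k\Re(w_k\overline{\delta_k})+2|\delta_k|^2\Bigr],
\]
where
\[
M_k:=\begin{pmatrix}2t+\alpha-\omega&-2kr\\-2kr&t+2\alpha-\omega\end{pmatrix}.
\]
The eigenvalues of $M_k$ are $t+\alpha-2\eta$ and $2(t+\alpha-\eta)$, and both are at least $\alpha/2$. For $g=h=0$ this gives $e_{r,\omega}[v,w]\ge\frac12(\|v'\|^2+\|w'\|^2)$. Hence a unique minimiser exists for all $g,h$.

Adding multiples of $(\cos2ky,0)$ and $(0,\sin2ky)$ preserves $g,h$ and changes only the $k$-th bracket. So $U_{g,h}$ minimises every bracket. The minimum of the $k$-th one is
\[
\bigl(2-4\alpha(M_k^{-1})_{22}\bigr)|\delta_k|^2=2\sigma_k|\delta_k|^2,
\]
and summation gives \eqref{eq:min}.

Finally, \eqref{eq:sigma1} yields $\sigma_k=t^2(t+\alpha)^{-2}+\OO((t+\alpha)^{-1})$ uniformly in all parameters. For $r>0$ we thus have $\sigma_k=F(k)+\OO(k^{-2})$ with $F(s):=(1+4s^2/r^2)^{-2}$. On $[0,\infty)$ the function $F$ decreases from $1$ to $0$. Therefore $\sum_{k\in\ZZ}(-1)^kF(k)=\OO(1)$ and $\sum_{k\in\ZZ}F(k)=\int_\RR F+\OO(1)=\pi r/4+\OO(1)$.
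\end{proof}

\subsection{The spectral threshold}
Taking $g=0$ in Lemma \ref{lem:min} shows that $e_{r,\omega}$ is positive definite on $W_0$ if $p>0$, non-negative with a null vector if $p=0$, and takes negative values if $p<0$. In other words,
\begin{equation}\label{eq:sign}
p(r,\omega)\text{ has the same sign as }\zeta_1(r)-\omega .
\end{equation}

\begin{lemma}\label{lem:threshold}
We have $0<\Lambda<2$. There is $\varkappa>0$ such that $p>0$ on $[0,\infty)\times[0,\Lambda]$ except at the point $(\varkappa,\Lambda)$. At this point
\[
p=\partial_rp=0,\qquad\partial_r^2p>0,\qquad\tau>0 .
\]
\end{lemma}

\begin{proof}
The first term in \eqref{eq:sigma2} has the sign of $t(t-\eta)$, and $2\sum_{k\ge1}(4k^2-1)^{-1}=1$. Hence
\[
p>0\quad\text{if }\eta<1\text{ and }t\notin(0,\eta),\qquad\qquad p<0\quad\text{if }\eta=1\text{ and }0<t<1 .
\]
By \eqref{eq:sign} it follows that $\Lambda<2$, and that $\Lambda$ is the least value of $\omega$ on the compact set $\{(r,\omega)\in[0,1]\times[0,2]:p\le0\}$. This set does not meet $\omega=0$, so $\Lambda>0$. Furthermore $p>0$ for $\omega<\Lambda$.

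Now let $\omega=\Lambda$. Then $p\ge0$, the function $p$ has a zero, and all zeros lie in $0<t<\eta$. On this interval every $\sigma_k$ is strictly convex in $t$. Indeed, partial fractions give
\[
\sigma_k=1+\frac\alpha\eta\Bigl(\frac{\alpha-2\eta}{t+\alpha-2\eta}-\frac{\alpha}{t+\alpha-\eta}\Bigr),\qquad
\partial_t^2\sigma_k=\frac{2\alpha}\eta\Bigl(\frac{\alpha-2\eta}{(t+\alpha-2\eta)^3}-\frac{\alpha}{(t+\alpha-\eta)^3}\Bigr),
\]
and the last expression is positive because $t<\eta$ and $0<\eta/\alpha\le1/4$ imply
\[
\Bigl(\frac{t+\alpha-2\eta}{t+\alpha-\eta}\Bigr)^3\le\Bigl(1-\frac\eta\alpha\Bigr)^3<1-\frac{2\eta}\alpha .
\]
So $p$ has exactly one zero $t=\varkappa^2$. There $\partial_rp=0$ and $\partial_r^2p=4\varkappa^2\partial_t^2p>0$. At that point all $\sigma_k$ are negative by \eqref{eq:sigma2}, and so $\tau=\tau-p=-\frac{16}{\pi}\sum_{k\text{ odd}}\sigma_k>0$.
\end{proof}

Denote by $p_1$, $p_2$ and $\tau_0$ the values of $-\partial_\omega p$, $\frac12\partial_r^2p$ and $\tau$ at $(\varkappa,\Lambda)$. At this point the null vectors of $e_{\varkappa,\Lambda}$ in $W_0$ are the $U_{0,h}$. Choose $h$ such that $\psi=(\psi_1,\psi_2):=U_{0,h}$ has norm $1$ in $L_2(I_+;\CC^2)$. This is the normalised eigenfunction for $\zeta_1(\varkappa)=\Lambda$. The next lemma translates our constants into those of \cite{HW}.

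\begin{lemma}\label{lem:constants}
We have $p_1>0$, $\zeta_1''(\varkappa)=2p_2/p_1$ and $4|\psi_2'(0)|^2=\tau_0^2/p_1$. Consequently,
\begin{equation}\label{eq:c}
c:=\frac{\pi\varkappa^{n-1}\tau_0^2}{\sqrt{p_1p_2}}=\frac{8\pi\varkappa^{n-1}|\psi_2'(0)|^2}{\sqrt{2\zeta_1''(\varkappa)}}>0 .
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{lem:min} gives $\Lambda-\omega=e_{\varkappa,\omega}[\psi]\ge p(\varkappa,\omega)|h|^2$ for $0\le\omega\le2$, with equality at $\omega=\Lambda$. The derivatives of both sides agree there, so $p_1|h|^2=1$. By \eqref{eq:sign} and the implicit function theorem, $\zeta_1$ is the smooth solution of $p(r,\zeta_1(r))=0$ near $\varkappa$. Differentiating twice gives $\zeta_1''(\varkappa)=2p_2/p_1$.

Next take $\phi=(0,w)\in W$ with $w(0)=1$ and $w(\pi/2)=0$. The minimiser $\psi$ is $e_{\varkappa,\Lambda}$-orthogonal to $\phi-U_{1,0}$. Polarising \eqref{eq:min}, we obtain $e_{\varkappa,\Lambda}[\psi,\phi]=-\tau_0h$. On the other hand, the Euler-Lagrange equation $-2\psi_2''+\varkappa(\psi_1'+\varkappa\psi_2)=\Lambda\psi_2$ and an integration by parts give $e_{\varkappa,\Lambda}[\psi,\phi]=-2\psi_2'(0)$. Thus $2\psi_2'(0)=\tau_0h$.
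\end{proof}

\section{Proof of the main results -- the common part}
In this section $n\in\{1,2\}$ and the shape of $\Gamma$ is arbitrary.

\subsection{The Dirichlet-to-Neumann form}
For $0\le\omega<\Lambda$ and $g\in H^{1/2}(\RR^n)$ put
\[
d_\omega[g]:=\int_{\RR^n}\Bigl(p-\frac{\tau^2}p\Bigr)(|\xi|,\omega)\,|\hat g(\xi)|^2\dd\xi .
\]
The \emph{index} of a form is the supremum of the dimensions of the subspaces on which it is negative definite. Let $N_\Gamma(\omega)$ be the rank of the spectral projection of $A_\Gamma^{(2)}$ for $(-\infty,\omega)$. By the min-max principle in Glazman's form \cite[Section 10.2]{BS}, it equals the index of $a_\omega$ on $\{u\in V:\gamma u\in X_\Gamma\}$.

\begin{lemma}\label{lem:index}
For $0\le\omega<\Lambda$ the number $N_\Gamma(\omega)$ is the index of $d_\omega$ on $X_\Gamma$.
\end{lemma}

\begin{proof}
On $V_0:=\{u\in V:\gamma u=0\}$ we have $a_0[u]\ge\Lambda\|u\|^2$ by \eqref{eq:fibre}. By Korn's inequality $a_\omega$ is therefore coercive on $V_0$. The map $\gamma:V\to H^{1/2}(\RR^n)$ is onto, so every $g\in H^{1/2}(\RR^n)$ has a unique extension $Kg\in V$ with $\gamma Kg=g$ that is $a_\omega$-orthogonal to $V_0$.

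Test this orthogonality with fields whose components are $\phi(\xi)\,(v,w,z)(y)$. Here $\phi$ is bounded with compact support, and $(v,w,z)$ runs through a countable dense set of admissible triples with $w(0)=0$. It follows that for almost every $\xi$ the components of $Kg$ minimise the integrand in \eqref{eq:fibre} under the constraint $w(0)=\hat g(\xi)$. The minimiser has $z=0$, and minimising \eqref{eq:min} over $h$ gives the value $(p-\tau^2/p)|\hat g(\xi)|^2$. Hence $a_\omega[Kg]=d_\omega[g]$, and for all $u\in V$
\[
a_\omega[u]=d_\omega[\gamma u]+a_\omega[u-K\gamma u]\ge d_\omega[\gamma u].
\]
So $K$ maps subspaces on which $d_\omega$ is negative definite injectively to such subspaces for $a_\omega$, and $\gamma$ does the converse.
\end{proof}

\subsection{The expansion at the threshold}
Define
\[
q_0[g]:=\int_{\RR^n}|\xi|\,|\hat g(\xi)|^2\dd\xi,\qquad b[g]:=\int_{|\theta|=1}|\hat g(\varkappa\theta)|^2\dd\theta ,
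\]
where for $n=1$ the second integral is the sum over $\theta=\pm1$.

\begin{theorem}\label{th:expansion}
For every $R>0$ there is a constant $C_R$ such that
\[
\Bigl|d_{\Lambda-\varepsilon^2}[g]-q_0[g]+\frac c\varepsilon\,b[g]\Bigr|\le C_R\|g\|^2
\]
whenever $0<\varepsilon\le\sqrt\Lambda$ and $g\in H^{1/2}(\RR^n)$ is supported in $\{|x|\le R\}$.
\end{theorem}

\begin{proof}
Let $\|g\|=1$ and $\omega=\Lambda-\varepsilon^2$. All estimates below are uniform in $g$ and $\varepsilon$. Because of the support condition, $\hat g$ and its first two derivatives are $\OO(1)$.

Put $s:=r-\varkappa$ and fix a small $\delta>0$. By Lemmas \ref{lem:min} and \ref{lem:threshold}, the function $p-r$ is bounded, and $\tau^2/p$ is bounded outside the region $|s|<\delta$, $\varepsilon<\delta$. This settles the case $\varepsilon\ge\delta$. For $\varepsilon<\delta$ it gives
\[
d_\omega[g]=q_0[g]-\int_{-\delta}^\delta\frac fp\dd s+\OO(1),\qquad f:=\tau^2r^{n-1}\int_{|\theta|=1}|\hat g(r\theta)|^2\dd\theta .
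\]
Set $D:=p_2s^2+p_1\varepsilon^2$. Taylor's formula in the variables $s$ and $\varepsilon^2$ yields
\[
f=f_0+f_1s+\OO(D),\qquad p=D+s(c_1s^2+c_2\varepsilon^2)+\OO(D^2).
\]
Here $f_0=\tau_0^2\varkappa^{n-1}b[g]$ and $f_1$ are $\OO(1)$ and independent of $s$, and $c_1,c_2$ are constants. The function $\chi:=s(c_1s^2+c_2\varepsilon^2)/D$ is odd in $s$ and is $\OO(|s|)$. Since $p=D(1+\chi+\OO(D))$ and $s^2=\OO(D)$, we get for small $\delta$
\[
\frac fp=\frac{f_0}D+\frac{f_1s-f_0\chi}{D}+\OO(1).
\]
The middle term is odd in $s$ and integrates to zero. The first term contributes
\[
f_0\int_{-\delta}^\delta\frac{\mathrm ds}{p_2s^2+p_1\varepsilon^2}=\frac{\pi f_0}{\varepsilon\sqrt{p_1p_2}}+\OO(1)=\frac c\varepsilon\,b[g]+\OO(1).\qedhere
\]
\end{proof}

\subsection{The comparison theorem}
Fix $R$ with $\Gamma\subseteq\{|x|\le R\}$. For $g\in X_{\Gamma_\ell}$ the Cauchy-Schwarz inequality gives $|\hat g|^2\le(2\pi)^{-n}v_n(R\ell)^n\|g\|^2$, where $v_1=2$ and $v_2=\pi$. So the ball $|\xi|<1/(R\ell)$ carries at most $\frac23$ of $\|\hat g\|^2$, and therefore
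\begin{equation}\label{eq:poincare}
\|g\|^2\le3R\ell\,q_0[g],\qquad g\in X_{\Gamma_\ell}.
\end{equation}
Thus $X_{\Gamma_\ell}$ is a Hilbert space with scalar product $q_0$. By Rellich's theorem it is compactly embedded in $L_2$, and we have $b[g]\le C\|g\|^2$ on it. This has two consequences. For every $\ell$ and every $\omega<\Lambda$ the number $N_{\Gamma_\ell}(\omega)$ is finite, by Lemma \ref{lem:index} and Theorem \ref{th:expansion}. Moreover, $b$ defines a compact non-negative operator $B_\ell$ in $(X_{\Gamma_\ell},q_0)$.

Let $\mu_1(\ell)\ge\mu_2(\ell)\ge\dots$ be the positive eigenvalues of $B_\ell$, and let $\omega_1(\ell)\le\omega_2(\ell)\le\dots$ be the eigenvalues of $A_{\Gamma_\ell}^{(2)}$ below $\Lambda$.

\begin{theorem}\label{th:comparison}
There are $C,\ell_0>0$, depending only on $R$, such that for $0<\ell<\ell_0$ these two sequences have the same length, finite or infinite, and for all $j$
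\[
\frac{c\,\mu_j(\ell)}{1+C\ell}\le\sqrt{\Lambda-\omega_j(\ell)}\le\frac{c\,\mu_j(\ell)}{1-C\ell}.
\]
\end{theorem}

\begin{proof}
Let $C:=3RC_R$ and $\ell<\ell_0:=\min\{1,1/C\}$. By Theorem \ref{th:expansion} and \eqref{eq:poincare}, we have on $X_{\Gamma_\ell}$
\[
(1-C\ell)\,q_0-\frac c\varepsilon\,b\ \le\ d_{\Lambda-\varepsilon^2}\ \le\ (1+C\ell)\,q_0-\frac c\varepsilon\,b .
\]
Taking indices and using Lemma \ref{lem:index}, we obtain for $0<\varepsilon\le\sqrt\Lambda$
\[
\#\Bigl\{j:\frac{c\mu_j}{1+C\ell}>\varepsilon\Bigr\}\le\#\bigl\{j:\sqrt{\Lambda-\omega_j}>\varepsilon\bigr\}\le\#\Bigl\{j:\frac{c\mu_j}{1-C\ell}>\varepsilon\Bigr\}.
\]
The middle term is zero for $\varepsilon\ge\sqrt\Lambda$, since $A^{(2)}_{\Gamma_\ell}\ge0$. So both inequalities hold for every $\varepsilon>0$, which is the assertion.
\end{proof}

\subsection{The eigenvalues of the model operator}
For a continuous function $\Phi$ on $\RR^n$ let $\mathcal Q_0^{-1}\Phi\in X_\Gamma$ be defined by $q_0[\mathcal Q_0^{-1}\Phi,G]=\scal\Phi G$ for all $G\in X_\Gamma$, and put
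\[
\|\Phi\|_*^2:=q_0[\mathcal Q_0^{-1}\Phi]=\scal{\mathcal Q_0^{-1}\Phi}{\Phi}.
\]
By \eqref{eq:poincare} the seminorm $\|\Phi\|_*$ is at most a constant times $\max_{\overline\Gamma}|\Phi|$. Testing with $G\in C_c^\infty(\Gamma)$ shows that it is positive unless $\Phi$ vanishes on $\Gamma$.

In both dimensions we shall write
\begin{equation}\label{eq:b}
b[g]=\frac1{n\pi}\sum_m|\scal g{\Phi_m}|^2
\end{equation}
with non-zero real analytic functions $\Phi_m$. The substitution $g(x)=G(x/\ell)$ gives $q_0[g]=\ell^{n-1}q_0[G]$ and $\scal g{\Phi_m}=\ell^nq_0[G,\phi_m]$, where $\phi_m:=\mathcal Q_0^{-1}(\Phi_m(\ell\,\cdot))\ne0$. Hence $B_\ell$ is unitarily equivalent to $\frac{\ell^{n+1}}{n\pi}\sum_mq_0[\,\cdot\,,\phi_m]\phi_m$. If the $\phi_m$ are mutually $q_0$-orthogonal, the positive eigenvalues of $B_\ell$ are therefore exactly the numbers
\begin{equation}\label{eq:mu}
\mu^{(m)}(\ell)=\frac{\ell^{n+1}}{n\pi}\,\|\Phi_m(\ell\,\cdot)\|_*^2 .
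\end{equation}

\section{Proof of the main result -- 2D}
For $n=1$ formula \eqref{eq:b} holds with the two functions $\Phi_0(x)=\cos\varkappa x$ and $\Phi_1(x)=\sin\varkappa x$. Since $\Gamma=-\Gamma$, the reflection $x\mapsto-x$ preserves $X_\Gamma$ and $q_0$. So $\phi_0$ is even and $\phi_1$ is odd, and they are orthogonal. Thus $B_\ell$ has exactly two positive eigenvalues. Let $\Psi_{\mathrm{ct}}(x):=1$ and $\Psi_{\mathrm{id}}(x):=x$. Inserting the Taylor expansions of cosine and sine in \eqref{eq:mu} gives
\[
\mu^{(0)}(\ell)=\frac{\ell^2}\pi\bigl(\|\Psi_{\mathrm{ct}}\|_*^2+\OO(\ell^2)\bigr),\qquad
\mu^{(1)}(\ell)=\frac{\varkappa^2\ell^4}\pi\bigl(\|\Psi_{\mathrm{id}}\|_*^2+\OO(\ell^2)\bigr).
\]
By Theorem \ref{th:comparison}, for small $\ell$ there are exactly two eigenvalues below $\Lambda$, and they satisfy $\Lambda-\lambda_{m+1}(\ell)=c^2\mu^{(m)}(\ell)^2(1+\OO(\ell))$ for $m=0,1$. In view of \eqref{eq:c}, this is Theorem \ref{th:2D} with
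\begin{equation}\label{eq:nu}
\nu_1=\frac{32\,|\psi_2'(0)|^4}{\zeta_1''(\varkappa)}\scal{\mathcal Q_0^{-1}\Psi_{\mathrm{ct}}}{\Psi_{\mathrm{ct}}}^2>0,\qquad
\nu_2=\frac{32\,\varkappa^4|\psi_2'(0)|^4}{\zeta_1''(\varkappa)}\scal{\mathcal Q_0^{-1}\Psi_{\mathrm{id}}}{\Psi_{\mathrm{id}}}^2>0 .
\end{equation}

\section{Proof of the main result -- 3D}\label{sec:3D}
For $n=2$ let $\varphi$ and $\vartheta$ be the polar angles of $x$ and $\theta$. The Jacobi-Anger expansion
\[
\mathrm e^{\ii\varkappa\theta\cdot x}=\sum_{m\in\ZZ}\ii^{|m|}\,\mathrm e^{-\ii m\vartheta}\,\Phi_m(x),\qquad\Phi_m(x):=J_{|m|}(\varkappa|x|)\,\mathrm e^{\ii m\varphi},
\]
and Parseval's identity in $\vartheta$ give \eqref{eq:b}. Rotations preserve $X_\Gamma$ and $q_0$, and rotation through an angle $\vartheta$ multiplies $\phi_m$ by $\mathrm e^{\ii m\vartheta}$. So the $\phi_m$ are mutually orthogonal. For every $\ell>0$ the positive eigenvalues of $B_\ell$ are thus the numbers $\mu^{(m)}(\ell)$, $m\in\ZZ$.

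In particular, for every $\ell>0$ the form $b$ is positive definite on subspaces of $X_{\Gamma_\ell}$ of arbitrarily large finite dimension. By Theorem \ref{th:expansion}, $d_\omega$ is negative definite on any given one of them once $\omega$ is close to $\Lambda$. Lemma \ref{lem:index} shows that there are infinitely many eigenvalues below $\Lambda$.

For $\ell<\ell_0$, Theorem \ref{th:comparison} matches these eigenvalues bijectively with the $\mu^{(m)}(\ell)$. Let $\lambda_m(\ell)$ be the one matched with $\mu^{(m)}(\ell)$. For $\ell\ge\ell_0$ any enumeration will do. With $\Psi_m(x):=|x|^{|m|}\mathrm e^{\ii m\varphi}$, the power series of the Bessel function gives, uniformly on $\overline\Gamma$,
\[
\Phi_m(\ell x)=\frac{(\varkappa\ell)^{|m|}}{2^{|m|}\,|m|!}\bigl(\Psi_m(x)+\OO(\ell^2)\bigr).
\]
Insert this in \eqref{eq:mu} and use $\Lambda-\lambda_m(\ell)=c^2\mu^{(m)}(\ell)^2(1+\OO(\ell))$. We obtain Theorem \ref{th:3D} with
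\begin{equation}\label{eq:rho}
\rho_m=\frac{8\,\varkappa^{4|m|+2}\,|\psi_2'(0)|^4}{2^{4|m|}\,(|m|!)^4\,\zeta_1''(\varkappa)}\scal{\mathcal Q_0^{-1}\Psi_m}{\Psi_m}^2>0 .
\end{equation}

\begin{remark}
Our $|\psi_2'(0)|$ is written $|\partial_2\psi_{\varkappa,2}(0)|$ or $|\partial_3\psi_{(\varkappa,0),3}(0)|$ in \cite{HW}, and \eqref{eq:nu} agrees with the constants given there. The formula for $\rho_m$ in the arXiv version of \cite{HW} differs from \eqref{eq:rho} in two respects. It contains a stray factor $\ell^{6+4|m|}$, and it lacks the factor $(|m|!)^{-4}$, which comes from the leading coefficient of $J_{|m|}$.
\end{remark}

\end{document}
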